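# Trace formulas and Reidemeister zeta functions for relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finitely generated subgroup of a group that is hyperbolic relative to virtually polycyclic subgroups. We prove a trace formula for the Reidemeister numbers of every tame endomorphism of $H$, and the rationality of its Reidemeister zeta function. The virtually polycyclic case is a recent theorem of Tertooy. Our main step is to show that an endomorphism of $H$ with finite Reidemeister number has an iterate with virtually polycyclic image. In particular, every injective endomorphism of a non-elementary hyperbolic group has infinite Reidemeister number, as Fel'shtyn and Hill expected. We obtain a functional equation when $H$ is torsion free and the peripheral subgroups are nilpotent, and an explicit form of the zeta function for all hyperbolic groups.

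## 0. Introduction

Throughout, $H$ is a finitely generated group and $\phi$ is an endomorphism of $H$. The *Reidemeister number* $R(\phi)$ counts the classes of the relation $g\sim xg\phi(x)^{-1}$, which is called $\phi$-conjugacy. If $\phi$ is induced by a self-map of a compact polyhedron, these classes label the fixed point classes of the map. We call $\phi$ *tame* if $R(\phi^n)<\infty$ for all $n\ge1$. Its *Reidemeister zeta function* is then

$$R_\phi(z)=\exp\Big(\sum_{n\ge1}\frac{R(\phi^n)}{n}z^n\Big).$$

Fel'shtyn and Hill [FH] expressed $R(\phi^n)$ through traces, and deduced that $R_\phi(z)$ is rational, for eventually commutative endomorphisms, finite groups, products of a finite and a free abelian group, and torsion free nilpotent groups. Rationality was extended to infra-nilmanifolds and infra-solvmanifolds of type (R) in [DD, FL], and to torsion free virtually polycyclic groups by Deré [D]. Tertooy [T] proved it in 2026 for all virtually polycyclic groups.

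In §5.5 of [FH] it was suggested that an injective endomorphism of a group of exponential growth has infinite Reidemeister number. This fails for some polycyclic groups [GW]. It holds for *automorphisms* of non-elementary hyperbolic groups [LL, F1], of groups with infinitely many ends, and of large classes of relatively hyperbolic groups [F2, FIMSW]. These results do not decide the rationality question, which concerns all endomorphisms. The images of the iterates of an endomorphism are subgroups that are not given as hyperbolic, or even as finitely presented, and the endomorphism need not act surjectively on them.

We treat all finitely generated subgroups $H$ of a group $G$ that is hyperbolic relative to finitely many virtually polycyclic subgroups. The group $G$ may be, for example:

(I) any word hyperbolic group, with or without torsion;

(II) a free product of finitely many hyperbolic and virtually polycyclic groups;

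(III) a limit group, or the fundamental group of a complete finite volume manifold of pinched negative curvature;

(IV) a virtually polycyclic group.

In section 1 we prove that **if $R(\phi)<\infty$, then $\phi^k(H)$ is virtually polycyclic for some $k$** (Theorem 3). The argument is geometric and uses no finite quotients, which matters because hyperbolic groups need not be residually finite [OA]. One of its steps, Theorem 1, applies to arbitrary splittings over finite groups.

In section 2 we deduce that **$R_\phi(z)$ is rational for every tame endomorphism of $H$** (Theorem 4), using [T] for the virtually polycyclic image. We also give explicit formulas in two cases (Theorems 5 and 6), which do not depend on [T]. Section 3 translates the results to continuous maps.

Several ideas come from earlier work. The averaging of metrics in §1.3.2 follows Paulin [P]. The direction field in §1.3.3 is that of Goldstein and Turner [GT]. Levitt and Lustig [LL] separated twisted classes of automorphisms by translation lengths and by invariant rays, and §1.3.4 is modelled on the second method. In §1.4 we use the JSJ theory and the trees of cylinders of Guirardel and Levitt [GL1, GL2], and a limit argument in the spirit of Druţu and Sapir [DS].

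## 1. The Reidemeister number of a group endomorphism

We write $w_n=\phi^n(w)$ for group elements $w$. Actions on simplicial trees have no inversions, $\ell$ denotes translation length in a tree, and a subgroup is *elliptic* if it fixes a point. We use Serre's lemma freely: a finitely generated group acting on a tree is elliptic if its generators and their pairwise products are.

### 1.1 Relatively hyperbolic groups and stable images

From now on $G$ is hyperbolic relative to finitely many virtually polycyclic subgroups, and $\widehat X$ is its coned-off Cayley graph. A subgroup is called *elementary* if it is virtually polycyclic. The following facts are standard; see [B, O1, O2].

- The graph $\widehat X$ is hyperbolic. It has finitely many orbits of edges, finite edge stabilizers and elementary vertex stabilizers. Each edge lies on finitely many circuits of any given length.
- The action is acylindrical: given $\varepsilon$, boundedly many elements move two sufficiently distant points by at most $\varepsilon$ each.
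- Finite subgroups of $G$ have bounded order.
- An elementary subgroup is virtually cyclic or fixes a vertex. An infinite one lies in a unique maximal elementary subgroup.
- A non-elementary subgroup contains a non-abelian free group and a loxodromic element.
- An element that is not loxodromic has finite order or fixes a vertex. The stabilizer of an endpoint of a loxodromic element is virtually cyclic.

Virtually polycyclic groups are linear, hence equationally Noetherian. By Groves and Hull [GH, Theorem D], $G$ is then equationally Noetherian too: descending chains of solution sets of systems of equations in $G^d$ terminate.

**Lemma 1.** *(a) If a $\phi$-invariant subgroup $L\le H$ contains $\phi^k(H)$, then $R(\phi^n|_L)=R(\phi^n)$ for all $n\geq1$.*

*(b) If $H\le G$, then $\phi$ is injective on $\phi^k(H)$ for large $k$.*

*Proof.* (a) It suffices to take $n=1$. Every $g$ is $\phi$-conjugate to $g^{-1}g\phi(g)=\phi(g)$, so every class meets $L$. If $g,g'\in L$ are $\phi$-conjugate by $x\in H$, then $g_k,g'_k$ are $\phi$-conjugate by $x_k\in L$. Hence $g,g'$ are $\phi$-conjugate in $L$.

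(b) Fix a generating $d$-tuple of $H$. Let $V_k\subset G^d$ be the set of solutions of all relations satisfied by its image under $\phi^k$. Then $V_{k+1}\subset V_k$, with equality for large $k$. In that case the $k$-th image of the tuple satisfies every relation of the $(k+1)$-st, which is the assertion. ∎

### 1.2 Translation lengths

Let $Y$ be a pseudometric space satisfying Gromov's four point condition for some $\delta$. Fix $y\in Y$, and write $(\cdot\,|\,\cdot)_y$ for the Gromov product. For a distance preserving map $\gamma:Y\to Y$, put $\tau(\gamma)=\lim_i d(y,\gamma^iy)/i$.

**Lemma 2.** *Let $a^{(1)},\dots,a^{(r)}$ be isometries with $d(y,(a^{(j)})^ky)\to\infty$, and let $c^{(1)},\dots,c^{(r)}$ preserve distances. Suppose that, with indices modulo $r$, the products*

$$\big((a^{(j)})^{-k}y\ \big|\ c^{(j)}(a^{(j+1)})^ky\big)_y$$

*are bounded as $k$ runs through an infinite set. Then $\tau\big((a^{(1)})^kc^{(1)}\cdots(a^{(r)})^kc^{(r)}\big)\to\infty$ along that set.*

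*Proof.* Apply to $y$ the successive initial products of the periodically repeated factors $(a^{(j)})^kc^{(j)}$. This gives a chain whose steps tend to infinity with $k$ and whose Gromov products at interior points are bounded. For large $k$, the distance between the ends of such a chain is the sum of its steps, up to a bounded loss per step [GdH, Chapter 5]. ∎

**Lemma 3.** *Let a group $L$ with an endomorphism $\phi$ act isometrically on $Y$. Let $t:Y\to Y$ preserve distances and satisfy $tg=\phi(g)t$. Suppose there are $u,s\in L$ such that $d(y,u^ky)\to\infty$ and $(u^{-k}y\,|\,su^{-k}y)_y$ is bounded. Then $R(\phi)=\infty$.*

*Proof.* Since $xg\phi(x)^{-1}t=x(gt)x^{-1}$, the number $\tau(gt)$ depends only on the $\phi$-conjugacy class of $g$. If $(u^{-k}y\,|\,tu^ky)_y$ is bounded along a subsequence, put $c=1$. Otherwise $(su^{-k}y\,|\,stu^ky)_y\to\infty$. Hyperbolicity then shows that $(u^{-k}y\,|\,stu^ky)_y$ is bounded, and we put $c=s$. In both cases $\tau(u^kct)$ is unbounded by Lemma 2. ∎

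**Lemma 4.** *Let a group act on a simplicial tree so that pointwise stabilizers of segments of length $4$ have order at most $\kappa$. Put $K=\kappa+4$, and let $a,b$ be hyperbolic elements.*

*(a) If the axes of $a$ and $b$ share a segment of length $K(\ell(a)+\ell(b))$, then they coincide. An element $s$ preserves the axis of $a$ if and only if $\langle a,s\rangle$ is virtually cyclic.*

*(b) If $\langle a,s\rangle$ is not virtually cyclic, then for every point $x$ and all integers $i,j$,*

$$(a^ix\,|\,sa^jx)_x\le(2K+3)\big(d(x,ax)+d(x,sx)\big).$$

*Proof.* (a) Assume that $a,b$ translate in the same direction along the common segment. The $\kappa+1$ elements $a^{-1}b^{-j}ab^j$, $0\le j\le\kappa$, fix its initial subsegment of length $4$. Two of them coincide, so $a$ commutes with a non-zero power of $b$, and the axes are equal. The stabilizer of a line acts on it with finite kernel, so is virtually cyclic. Conversely, if $\langle a,s\rangle$ is virtually cyclic, then $s$ normalizes the subgroup generated by some power of $a$.

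(b) Let $A$ be the axis of $a$, and put $\varepsilon=d(x,ax)+d(x,sx)$. The part of $[x,a^ix]$ outside $A$ has length at most $\varepsilon$. The part of $[x,sa^jx]$ outside $sA$ has length at most $2\varepsilon$. By (a), the length of $A\cap sA$ is at most $2K\varepsilon$. ∎

The condition that $\langle a,s\rangle$ is not virtually cyclic is preserved by injective endomorphisms. This will make our estimates uniform over all iterates.

### 1.3 Endomorphisms of groups with infinitely many ends

**Theorem 1.** *Let $L$ be a finitely generated group that is not virtually cyclic, acting on a simplicial tree $X$ with finite edge stabilizers and finite quotient. Let $\phi$ be an injective endomorphism of $L$ taking vertex stabilizers to elliptic subgroups. If no $\phi^n(L)$ is elliptic, then $R(\phi)=\infty$.*

The proof occupies §§1.3.1–1.3.4. The letter $C$ denotes constants depending only on $L,X,\phi$ and on choices made once and for all. They never depend on the number of iterations.

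#### 1.3.1 Bounded cancellation

Subdivide $X$ so that $L$ preserves a two-colouring of its vertices. Let $\kappa$ bound the orders of the edge stabilizers. The vertex stabilizers are finitely generated. Choose a finite symmetric generating set $S\ni1$ of $L$ containing generators of the stabilizers of a set of orbit representatives of vertices. Put

$$\mu_n=\max\{\ell(w_n):w\in S^2\}\ge1,\qquad \sigma_N=\mu_0+\dots+\mu_N .$$

For $s\in S$, the points moved at most $\mu_n$ by $s_n$ form a subtree. These subtrees meet pairwise, because $\ell(ab)=\ell(a)+\ell(b)+2\Delta$ when the axes or fixed sets of $a,b$ are at distance $\Delta>0$. They therefore have a common point.

Send each representative vertex $v$ to a vertex fixed by $\phi^n(L_v)$ that is nearest to this point. Extending equivariantly, and linearly on edges, gives a $C\mu_n$-Lipschitz map

$$f_n:X\to X,\qquad f_n(gx)=g_nf_n(x).$$

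We take $f_0=\mathrm{id}$ and write $f=f_1$. Looking at the displacement of the common point also gives $\mu_{n+1}\le C\mu_n$.

The next lemma is a form of bounded cancellation [Co, BFH]. We need its linear dependence on the Lipschitz constant. Write $\operatorname{med}$ for the median of three points or ends.

**Lemma 5.** *Let $h$ be a $\phi^n$-equivariant $\lambda$-Lipschitz self-map of the vertex set of $X$, with $\lambda\ge1$. If a vertex $y$ lies on $[x,x']$, then $h(y)$ is within $C\lambda$ of $[h(x),h(x')]$. Consequently $h$ preserves medians up to an error $C\lambda$.*

*Proof.* Collapse the edges whose endpoints have the same image, and subdivide the others to make $h$ simplicial. The resulting tree has at most $C\lambda$ orbits of edges, and it inherits a colouring from the target. As long as the map is not an embedding, two edges at some vertex have the same image, and we fold them equivariantly.

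Since $\phi$ is injective, all edge stabilizers in this process have order at most $\kappa$. A fold either merges two orbits or at least doubles a stabilizer. Thus the sum of $1/|L_e|$ over the orbits of edges drops by at least $1/(2\kappa)$, and there are at most $C\lambda$ folds.

A fold at a white vertex identifies no two white vertices. The image of a geodesic therefore differs from a geodesic only by spurs of length one. Folds are $1$-Lipschitz, so these errors add up to at most $C\lambda$. Finally, a point within $C\lambda$ of the three sides of a tripod is within $C\lambda$ of its median. ∎

Call $u\in L$ *persistent* if every $u_n$ is hyperbolic. Elliptic elements have elliptic images, so it is enough that infinitely many $u_n$ be hyperbolic. In particular $S^2$ contains a persistent element.

By Lemma 4(a), two persistent elements have the same attracting end exactly when they have a common positive power. Hence $u^+\mapsto\phi(u)^+$ is a well-defined injection on the set of these ends. This set is $L$-invariant and has at least three elements, since $L$ is not virtually cyclic.

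Let $\Theta$ be the set of triples of distinct such ends. Applying Lemma 5 to points $u^io$ with $i$ large, where $o$ is a base vertex, we obtain

$$d\big(f_n(\operatorname{med}\theta),\operatorname{med}\phi^n\theta\big)\le C\mu_n\qquad(\theta\in\Theta).\tag{1}$$

Either $\liminf\mu_N/\sigma_N=0$, or $\sigma_N\le C\mu_N$ for all $N$. We treat these cases separately.

#### 1.3.2 The case $\liminf\mu_N/\sigma_N=0$

Choose a non-principal ultrafilter $\omega$ along which $\mu_N/\sigma_N\to0$. On $\Theta$ put

$$d_n(\theta,\theta')=d(\operatorname{med}\phi^n\theta,\operatorname{med}\phi^n\theta'),\qquad D=\lim_\omega\frac1{\sigma_N}\sum_{n=0}^Nd_n .$$

By (1), $D$ is a finite $L$-invariant pseudometric. Replacing $(\theta,\theta')$ by $(\phi\theta,\phi\theta')$ changes the sum by $d_{N+1}-d_0=o(\sigma_N)$. So $\phi$ preserves $D$.

We check that $D$ is hyperbolic. Label four triples $\theta_1,\dots,\theta_4$ so that one vertex $y$ lies on all four geodesics from $\operatorname{med}\theta_i$ to $\operatorname{med}\theta_j$ with $i\le2<j$. Put

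$$E_n=\sum_{i=1}^4 d(f_n(y),\operatorname{med}\phi^n\theta_i).$$

Each of the three sums $d_n(\theta_i,\theta_j)+d_n(\theta_k,\theta_l)$ is at most $E_n$. By Lemma 5 and (1), the two sums other than $d_n(\theta_1,\theta_2)+d_n(\theta_3,\theta_4)$ are at least $E_n-C\mu_n$. Averaging over $n$ gives the four point condition for $D$.

Since $\sum_{w\in S^2}\ell(w_n)\ge\mu_n$, some $u\in S^2$ satisfies $\lim_\omega\sigma_N^{-1}\sum_{n\le N}\ell(u_n)>0$. This element is persistent, and $D(\theta,u^k\theta)\to\infty$. Choose $s\in S$ with $\langle u,s\rangle$ not virtually cyclic.

Fix $\theta$. By Lemma 4(b), the product $(u^{-k}\theta\,|\,su^{-k}\theta)_\theta$ computed with $d_n$ is at most $C\mu_n$. It is therefore bounded for $D$, and Lemma 3 gives $R(\phi)=\infty$.

#### 1.3.3 Forward rays

Let $\gamma=gf$ with $g\in L$. A ray $r\subset X$ is *forward for $\gamma$* if, for every $y\in r$, the projection of $\gamma(y)$ to $r$ lies strictly beyond $y$.

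**Lemma 6.** *If $R(\phi)<\infty$, the ends of the rays that are forward for some $gf$ form finitely many $L$-orbits.*

*Proof.* Say that $\gamma$ *pushes $y$ towards $y'$* if $\gamma(y)$ and $y'$ lie in the same component of $X\setminus\{y\}$. Suppose that $[y,y']$ contains no fixed point of $\gamma$, and that $y$ is not pushed towards $y'$. Consider the points of $(y,y']$ that are pushed towards $y$. By continuity this set is open, contains all points close to $y$, and contains the limit of each increasing sequence of its points. So it contains $y'$.

It follows that if $\xi$ is the end of a forward ray and $[y,\xi)$ contains no fixed point, then $y$ is pushed towards $\xi$. In particular, the line joining two distinct forward ends contains a fixed point.

A map $\gamma$ without fixed points thus has at most one forward end. Since $xg\phi(x)^{-1}f=x(gf)x^{-1}$, these ends form at most $R(\phi)$ orbits.

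Suppose now that $\gamma$ has a fixed point and a forward end $\xi$. Let $y_0$ be the last fixed point on a ray from a fixed point to $\xi$, and let $e$ be the edge containing the initial germ of $[y_0,\xi)$. Points of this germ are pushed towards $\xi$. Since $\gamma$ is linear on $e$, it stretches $e$ over itself, and $y_0$ is its only fixed point in $e$.

The end $\xi$ is determined by $\gamma$ and the germ, because two ends with the same germ would be joined by a line without fixed points. Thus each pair $(e,\gamma)$ with $e\subset\gamma(e)$ accounts for at most two ends. For given $e$ there are finitely many $g$ with $g^{-1}e\subset f(e)$, as edge stabilizers are finite. So these pairs form finitely many $L$-orbits. ∎

#### 1.3.4 The case $\sigma_N\le C\mu_N$

Here $\mu_N\to\infty$, and $\mu_n\le C\mu_N$ for $n\le N$. We suppose that $R(\phi)<\infty$ and construct too many forward rays.

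*Step 1: estimates for $f^n$.* The maps $f_{j+1}$ and $f_jf$ are both $\phi^{j+1}$-equivariant and $C\mu_j$-Lipschitz. By (1) they differ by at most $C\mu_j$ at one point, hence everywhere by cocompactness. Comparing $f_n,\ f_{n-1}f,\ \dots,\ f^n$ in turn, we see that $f^n$ is within $C\sigma_n\le C\mu_n$ of $f_n$.

Thus $f^n$ is $C\mu_n$-Lipschitz on vertices, and Lemma 5 applies to it. The same holds, with the same constants, for

$$(gf)^n=h^{(n)}f^n,\qquad h^{(n)}=g_0g_1\cdots g_{n-1}.$$

*Step 2: the choice of elements.* Choose $a\in S^2$ and an infinite set $\mathcal N$ with $\ell(a_N)=\mu_N$ for $N\in\mathcal N$. Choose $s\in S$ with $\langle a,s\rangle$ not virtually cyclic. For a large integer $p$, put $u=a^ps$.

Let $N\in\mathcal N$ and $x=f^N(o)$. The segment $[x,u_Nx]$ has length $p\mu_N$ and lies on the axis of $a_N$, both up to an error $C\mu_N$. By Lemma 4(b), it shares length at most $C\mu_N$ with $[x,u_N^{-1}x]$. Hence $u_N$ is hyperbolic, and

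$$|\ell(u_N)-p\mu_N|\le C\mu_N,\qquad \operatorname{length}\big(\operatorname{Axis}u_N\cap\operatorname{Axis}a_N\big)\ge(p-C)\mu_N .\tag{2}$$

In particular $u$ is persistent. Choose $c\in S$ with $c\operatorname{Axis}u_1\ne\operatorname{Axis}u$. By Lemma 4(a) and the injectivity of $\phi$,

$$c_n\operatorname{Axis}u_{n+1}\ne\operatorname{Axis}u_n\qquad\text{for all }n.\tag{3}$$

Put $g=u^kc$ and $\gamma=gf$, where $k$ is large compared with $p$. Below, $C_p$ may depend on $p$ but not on $k$, and $C$ depends on neither.

*Step 3: a forward ray for $\gamma$.* Put

$$x_n=\gamma^n(o),\qquad z_n=\operatorname{med}(x_{n-1},x_n,x_{n+1}),\qquad A_n=h^{(n)}\operatorname{Axis}u_n .$$

The segment $[x_n,x_{n+1}]$ has length $k\ell(u_n)$ and lies on $A_n$, both up to an error $C_p\mu_n$. By (3), the lines $A_n$ and $A_{n+1}$ are distinct, so they share length at most $C_p\mu_n$. Therefore $d(x_n,z_n)\le C_p\mu_n$.

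For $N\in\mathcal N$, it follows from (2) that $z_N$ precedes $z_{N+1}$ on $[x_N,x_{N+1}]$, and that

$$J_N=[z_N,z_{N+1}]\cap A_N\quad\text{has length at least}\quad \tfrac12kp\,\mu_N.\tag{4}$$

We transfer this to every $n\ge1$. Choose $N\ge n$ in $\mathcal N$, and put $\Delta=d(z_{n+1},[x_n,z_n])$. Applying $\gamma^{N-n}$ and Step 1 gives

$$d(z_{N+1},[x_N,z_N])\le C(\Delta+1)\mu_N .$$

By (4), $\Delta\ge kp/C-1$. Thus $z_n$ precedes $z_{n+1}$ on $[x_n,x_{n+1}]$, at a distance that is large uniformly in $n$. The segments $[z_n,z_{n+1}]$ therefore fit together into a ray $r$.

The point $\gamma(z_n)$ is within $C$ of $z_{n+1}$. So for $y\in[z_n,z_{n+1}]$, the point $\gamma(y)$ is within $C$ of $[z_{n+1},z_{n+2}]$. If $y$ is farther than this constant from $z_{n+1}$, then $\gamma(y)$ projects beyond $y$. Otherwise $\gamma(y)$ is at bounded distance from $z_{n+2}$, and again projects beyond $y$. Hence $r$ is forward for $\gamma$.

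*Step 4: counting.* By Lemma 6 there are rays $r_1,\dots,r_\beta$ such that every forward ray has a translate sharing a tail with one of them. Step 1 gives

$$\sum_{n\le N}d(x_n,x_{n+1})\le Ckp\,\sigma_N\le Ckp\,\mu_N .$$

Hence, for all sufficiently large $N\in\mathcal N$, a translate of $J_N$ lies in the initial segment of length $C_1kp\,\mu_N$ of some $r_i$. The constant $C_1$ is independent of $k$ and $p$; only the threshold for $N$ depends on them.

Fix an integer $q>4\beta C_1$. Choose large integers $p_1<\dots<p_q$ whose successive ratios are large. Let $P$ be a large common multiple of them, and apply the construction with $(p,k)=(p_i,P/p_i)$.

For one large $N\in\mathcal N$ we obtain $q$ segments, each of length at least $P\mu_N/2$, inside a set of total length at most $qP\mu_N/4$. Two of them, with indices $i<j$, share length at least $P\mu_N/(2q)$.

If $P$ is large, Lemma 4(a) and (2) show that the axis $A$ of $a_N^{p_j}s_N$ is also the axis of a conjugate of $a_N^{p_i}s_N$. That conjugate has translation length at most $(p_i+C)\mu_N$. On the other hand, $A$ shares length at least $(p_j-C)\mu_N$ with the axis of $a_N$. Since $p_j/p_i$ is large, Lemma 4(a) gives $A=\operatorname{Axis}a_N$.

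Both $a_N$ and $a_N^{p_j}s_N$ now preserve $A$, so $s_N$ does too. This contradicts the choice of $s$ and proves Theorem 1. ∎

**Corollary 1.** *Let $L$ be finitely generated and not virtually cyclic, with finite subgroups of bounded order. If $\phi$ is an injective endomorphism with $R(\phi)<\infty$, then some finitely generated one-ended $\phi$-invariant subgroup contains $\phi^n(L)$ for some $n$.*

*Proof.* By Linnell [L], $L$ acts on a tree with finite quotient, finite edge stabilizers, and vertex stabilizers that are finite or one-ended. Their images under $\phi$ are elliptic. By Theorem 1, some $\phi^n(L)$ fixes a vertex $v$, and $L_v$ is one-ended. The elliptic group $\phi(L_v)$ contains the infinite group $\phi^{n+1}(L)$, whose only fixed vertex is $v$. Hence $\phi(L_v)\subset L_v$. ∎

### 1.4 Endomorphisms of one-ended groups

**Theorem 2.** *Let $L\le G$ be finitely generated, one-ended and non-elementary. Every injective endomorphism $\phi$ of $L$ satisfies $R(\phi)=\infty$.*

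The proof occupies §§1.4.1–1.4.4. Let $\mathcal P$ be the family of elementary subgroups of $L$ that are not virtually cyclic. A simplicial $L$-tree is *admissible* if its edge stabilizers are elementary and all groups in $\mathcal P$ are elliptic. A subgroup is *universally elliptic* if it is elliptic in every admissible tree. Precomposing an admissible action with $\phi$ gives another admissible action.

#### 1.4.1 Cylinders and the JSJ tree

Let $T$ be a minimal non-trivial admissible tree. Its edge stabilizers are infinite, since $L$ is one-ended.

Let $M$ be a maximal elementary subgroup of $L$ containing an infinite elliptic subgroup. Then $M$ is elliptic, since it is in $\mathcal P$ or is virtually cyclic. Choose a vertex $y$ fixed by $M$. If an infinite subgroup of $M$ fixes a vertex $v$, then it fixes $[v,y]$, and every edge of $[v,y]$ has its stabilizer in $M$. Thus the edges with stabilizer in $M$, if there are any, form a subtree. It is called the *cylinder* of $M$, and its stabilizer is $M$.

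Distinct cylinders share at most one vertex. The bipartite incidence graph $T^*$ of vertices and cylinders is therefore a tree; this is the construction of [GL1]. It is admissible and has the same elliptic subgroups as $T$. A segment of length $4$ in $T^*$ contains two cylinders, so its stabilizer is finite of bounded order.

This verifies the hypothesis of [GL2, Theorem 8.1]: every deformation space of admissible trees contains a uniformly acylindrical tree. Moreover, the allowed edge groups include all virtually cyclic subgroups and contain no non-abelian free group. That theorem provides a minimal admissible tree $\mathcal J$, the *JSJ tree*, with these properties:

- its edge stabilizers are universally elliptic;
- each vertex stabilizer is universally elliptic or *quadratically hanging* (QH) with finite fibre.

A QH group $Q$ maps with finite kernel onto the group of a compact hyperbolic $2$-orbifold $\Sigma$, and its incident edge groups map into boundary subgroups. Since $L$ is one-ended, the boundary subgroups are universally elliptic.

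We also use the following from [GL2, §5]. If $Q$ is not elliptic in an admissible tree, then its minimal subtree is dual to a family of disjoint essential simple closed geodesics of $\Sigma$. An element of infinite order is elliptic there exactly when its geodesic does not cross the family. The number of geodesics in a disjoint family is bounded in terms of $\Sigma$.

There are three cases: no $\phi^n(L)$ is elliptic in $\mathcal J$; some $\phi^n(L)$ lies in a QH group; or some $\phi^n(L)$ is universally elliptic.

#### 1.4.2 Images that are never elliptic

Let $\mathcal J_n$ be $\mathcal J$ with the action precomposed with $\phi^n$. For a QH vertex group $Q$ of $\mathcal J$, let $\Lambda_n(Q)$ be the family of geodesics dual to its action on $\mathcal J_n$. It is empty if $Q$ is elliptic there.

The group of a geodesic in $\Lambda_n(Q)$ is sent by $\phi^n$ into an edge group of $\mathcal J$, which is universally elliptic. It is therefore elliptic in $\mathcal J_m$ for every $m\ge n$. So no two geodesics of $\Lambda(Q)=\bigcup_n\Lambda_n(Q)$ cross, and $\Lambda(Q)$ is a finite disjoint family.

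Refine $\mathcal J$ at every QH vertex along $\Lambda(Q)$, and let $T$ be the resulting minimal admissible tree. By construction and Serre's lemma, a finitely generated subgroup is elliptic in $T$ if and only if it is elliptic in all $\mathcal J_n$, $n\ge0$. The vertex groups of $T$ are finitely generated, because its edge groups are. Hence $\phi$ takes elliptic subgroups of $T$ to elliptic subgroups. No $\phi^n(L)$ is elliptic in $T$.

Let $Y$ be the set of vertices of $T$ with non-elementary stabilizer. It contains every vertex lying in two cylinders, so it is non-empty. A non-elementary elliptic subgroup fixes a unique vertex. We can therefore define $t:Y\to Y$ by $\phi(L_v)\subset L_{t(v)}$, and then $tg=\phi(g)t$.

We claim that $t$ is $1$-Lipschitz for the metric $d^*$ of $T^*$. A geodesic of $T^*$ between points of $Y$ alternates between points of $Y$ and cylinders. So it suffices to consider $v,w\in Y$ in the cylinder of one group $M$. Let $M'$ be the maximal elementary subgroup containing $\phi(M)$. Each of $t(v),t(w)$ is fixed by an infinite subgroup of $M'$. By §1.4.1, they coincide or both lie in the cylinder of $M'$. This proves the claim.

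Consequently

$$D(v,w)=\lim_n d^*(t^nv,t^nw)$$

exists. It is a $0$-hyperbolic pseudometric preserved by $L$ and by $t$.

As in §1.3.1, Serre's lemma gives $u\in L$ with all $u_n$ hyperbolic in $T$, hence in $T^*$. Then $D(v,u^kv)\ge k$. Choose $s$ with $\langle u,s\rangle$ not virtually cyclic. Lemma 4(b), applied at $t^nv$, bounds $(u^{-k}v\,|\,su^{-k}v)_v$ for $D$ by a constant multiple of $d^*(v,uv)+d^*(v,sv)$. Lemma 3 gives $R(\phi)=\infty$.

#### 1.4.3 Images in an orbifold group

Suppose that $\phi^n(L)$ lies in an extension of a compact hyperbolic $2$-orbifold group by a finite group. A finitely generated subgroup of such an extension is virtually free unless the orbifold is closed and the index is finite. Since $L$ is one-ended, $L$ is itself an extension of this kind with a closed orbifold, and $\phi(L)$ has finite index in $L$.

The rational Euler characteristic of $L$ is non-zero and multiplicative in the index. So $\phi$ is an automorphism of a non-elementary hyperbolic group, and $R(\phi)=\infty$ by [LL, F1].

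#### 1.4.4 Universally elliptic images

Suppose that $V=\phi^n(L)$ is universally elliptic. Fix a finite generating set $S$ of $L$, and put

$$\nu_N=\min_{x}\max_{s\in S}d(x,s_Nx),$$

where $x$ runs over the vertices of $\widehat X$. Let $o_N$ realize the minimum. We have $\nu_{N+1}\le C\nu_N$.

**Lemma 7.** *If $(\nu_N)$ is unbounded, then $V$ lies in a group of the kind considered in §1.4.3.*

*Proof.* Choose $N$ so that $N+n$ runs through the record times of the sequence. Then $\nu_N\to\infty$ and $\nu_{N+n}\ge\nu_N$. Take an ultralimit of $(\widehat X,d/\nu_N,o_N)$, with $L$ acting through $\phi^N$, and let $\mathcal T$ be the minimal subtree of this $\mathbb R$-tree.

The inequality $\nu_{N+n}\ge\nu_N$ shows that $V$ has no fixed point in $\mathcal T$. The images of a group in $\mathcal P$ fix vertices of $\widehat X$. Its elements are therefore elliptic in $\mathcal T$, and so is the group.

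We recall the standard consequences of acylindricity; compare [GH, §4]. Elements fixing an arc of $\mathcal T$ shift a long approximating segment along itself by $o(\nu_N)$, up to bounded error. Their commutators move it a bounded amount. So an arc stabilizer has boundedly many commutators and is elementary. For elements fixing a tripod the shifts themselves are bounded, so tripod stabilizers are finite.

For the same reason, an infinite arc stabilizer contains an element $h$ with $h_N$ loxodromic for almost every $N$. An element fixing a subarc generates an elementary group with $h$. Its images shift the quasi-axis of $h_N$ by $o(\nu_N)$, so it fixes the whole arc. Thus arcs with infinite stabilizer are stable, and the other arc stabilizers have bounded order.

In particular, stabilizers of nested arcs satisfy the ascending chain condition, and unstable arcs have finite stabilizers. Under these conditions Guirardel [G, Theorem 5.1] proves the following alternative. Either $L$ splits over the stabilizer of an unstable arc or of a tripod, or $\mathcal T$ is a graph of actions whose vertex actions are of three kinds:

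- simplicial actions;
- actions on lines, with finitely generated image and dense orbits;
- actions that, modulo their kernel, are dual to an arational measured foliation on a compact $2$-orbifold.

The first possibility is excluded because $L$ is one-ended. A line with dense orbits would have a stabilizer in $\mathcal P$ without a fixed point, so there is no such line. Each orbifold action then has finite kernel, a hyperbolic orbifold, and virtually cyclic point stabilizers.

Cover $\mathcal T$ by the orbifold pieces and the individual edges of the simplicial pieces. The incidence graph of these subtrees and their intersection points is a simplicial tree [G, §1]. By the preceding descriptions it is admissible, so $V$ fixes one of its vertices. As $V$ fixes no point of $\mathcal T$, it preserves an orbifold piece. ∎

**Lemma 8.** *If $(\nu_N)$ is bounded, there are $N\geq0$, $r\ge1$ and $b\in G$ such that $\phi^r(x)=bxb^{-1}$ for all $x\in\phi^N(V)$.*

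*Proof.* Let $Z$ be the ultralimit of the pointed graphs $(\widehat X,o_N)$, without rescaling. It is a connected graph on which $L$ acts. Its vertex stabilizers contain no non-abelian free group, so they are elementary.

Let $E\in\mathcal P$, and let $y_N$ be a vertex fixed by $\phi^N(E)$. Take any finite subset of $E$. Its image moves $o_N$ a bounded amount and fixes $y_N$. Outside an initial part of bounded length, it therefore moves the points of $[o_N,y_N]$ by an amount depending only on the hyperbolicity constant. For a sufficiently large finite subset, acylindricity bounds $d(o_N,y_N)$. Hence $E$ fixes a vertex of $Z$.

Two edges of $Z$ belong to the same *block* if they are equal or lie on a common circuit. The incidence graph of vertices and blocks is a tree, and we have just shown that it is admissible. The non-elementary group $V$ must therefore preserve a block.

Choose an edge $(e_N)$ of that block. After conjugating each $\phi^N:L\to G$ in $G$, we may assume that $e_N=e$ is constant for almost every $N$. For each generator $v$ of $V$, the edge $e$ and its translate by the image of $v$ are equal or lie on a circuit of fixed length. There are finitely many such circuits, and edge stabilizers are finite. So the images of the generators take finitely many values, and two of the maps $\phi^N|_V$ are conjugate in $G$. ∎

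In the situation of Lemma 7 we conclude by §1.4.3. In that of Lemma 8, put $L'=\phi^N(V)$. By Lemma 1 it suffices to show that $R(\phi|_{L'})=\infty$. For $g\in L'$, put

$$w(g)=g_0g_1\cdots g_{r-1}\,b .$$

Then $w(xg\phi(x)^{-1})=xw(g)x^{-1}$. So $\tau(w(g))$, measured in $\widehat X$, is constant on $\phi$-conjugacy classes.

Consider the $r$ actions of $L'$ on $\widehat X$ through $\phi^0,\dots,\phi^{r-1}$. Each has a loxodromic element, and in each of them every other element has a periodic orbit. By Clay and Uyanik [CU, Theorem 5.1], there is $u\in L'$ with $u_0,\dots,u_{r-1}$ all loxodromic. So is $u_r=bub^{-1}$.

For $0\le j<r$, the elements $c\in L'$ with $c_j\,u_{j+1}^+=u_j^-$ lie in one coset of a virtually cyclic subgroup. Finitely many cosets of subgroups of infinite index cannot cover a group, so some $c$ avoids them all. Lemma 2 now gives $\tau(w(u^kc))\to\infty$. This completes the proof of Theorem 2. ∎

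### 1.5 Arbitrary endomorphisms

**Theorem 3.** *Let $H$ be a finitely generated subgroup of a group hyperbolic relative to virtually polycyclic subgroups. If an endomorphism $\phi$ of $H$ satisfies $R(\phi)<\infty$, then $\phi^k(H)$ is virtually polycyclic for some $k$.*

*Proof.* By Lemma 1, $\phi$ is injective on some $L=\phi^k(H)$, and $R(\phi|_L)<\infty$. Suppose that $L$ is non-elementary. Corollary 1 gives a finitely generated one-ended invariant subgroup $L'\le L$ containing some $\phi^n(L)$. Then $L'$ is non-elementary, and $R(\phi|_{L'})<\infty$ by Lemma 1. This contradicts Theorem 2. ∎

**Corollary 2.** *If $H$ is not virtually polycyclic, every injective endomorphism of $H$ has infinite Reidemeister number. This applies in particular to every non-elementary hyperbolic group.*

## 2. Trace formulas and the Reidemeister zeta function of a group endomorphism

In this section $H\le G$ is finitely generated and $\phi$ is tame. We fix $k$ so that $\phi$ is injective on $L=\phi^k(H)$. By Theorem 3 and Lemma 1, the group $L$ is virtually polycyclic and

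$$R(\phi^n)=R(\phi^n|_L)\qquad(n\ge1).\tag{5}$$

### 2.1 Rationality

**Theorem 4.** *Let $H$ be a finitely generated subgroup of a group hyperbolic relative to virtually polycyclic subgroups, and let $\phi$ be a tame endomorphism of $H$. There are rational square matrices $A,B$ such that*

$$R(\phi^n)=\operatorname{Tr}A^n-\operatorname{Tr}B^n\quad(n\ge1),\qquad R_\phi(z)=\frac{\det(1-Bz)}{\det(1-Az)} .$$

*Proof.* The zeta function of a tame endomorphism of a virtually polycyclic group is rational [T, Corollary 6.6]. By (5), so is $R_\phi(z)$. It has rational coefficients and constant term $1$. Take companion matrices for its denominator and numerator, and compare logarithmic derivatives. ∎

### 2.2 Nilpotent peripheral subgroups and the functional equation

Suppose that $H$ is torsion free and the peripheral subgroups of $G$ are nilpotent. Then $L$ is trivial, infinite cyclic, or conjugate into a peripheral subgroup. In every case it is torsion free nilpotent.

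Let $\tilde F$ be the automorphism induced by $\phi$ on the Lie algebra of the Malcev completion of $L$, and let $m$ be the dimension of this algebra. Let $r$ be the number of real eigenvalues of $\tilde F$ of modulus greater than $1$, and $p$ the number of eigenvalues less than $-1$.

**Theorem 5.** *Under these assumptions,*

$$R(\phi^n)=(-1)^{r+pn}\sum_{i=0}^m(-1)^i\operatorname{Tr}(\Lambda^i\tilde F)^n,\qquad R_\phi(z)=\prod_{i=0}^m\det\big(1-(-1)^pz\,\Lambda^i\tilde F\big)^{(-1)^{i+r+1}} .$$

*If $m\ge1$, there is a non-zero constant $\varepsilon$ with*

$$R_\phi\Big(\frac1{z\det\tilde F}\Big)=\varepsilon\,R_\phi(z)^{(-1)^m}.$$

*Proof.* By (5) we may replace $H$ by $L$. For torsion free nilpotent groups these formulas are Theorems 6, 17 and 18 of [FH]. ∎

### 2.3 Endomorphisms of hyperbolic groups

**Theorem 6.** *Let $H$ be a finitely generated subgroup of a word hyperbolic group, and let $\phi$ be tame. There is an integer $d\ge2$ such that $R_\phi(z)$ is a finite product of factors of the forms*

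$$\frac1{1-z^p},\qquad\frac1{1-d^pz^p},\qquad\frac{1\pm z^p}{1-d^pz^p}\qquad(p\ge1).$$

*Proof.* We use [FH, Theorem 3]: the Reidemeister number of an endomorphism of a finite group is the number of conjugacy classes that it fixes. If $L$ is finite, this gives one factor of the first kind for each periodic orbit of conjugacy classes.

Otherwise $L$ is infinite and virtually cyclic. It acts on $\mathbb R$, with finite kernel, through $\mathbb Z$ or the infinite dihedral group. The kernel consists of the torsion elements commuting with an element of infinite order, so $\phi$ preserves it. Hence there is an affine map $\alpha$ with $\alpha g=\phi(g)\alpha$ and with non-zero integer slope $\pm d$. If $d=1$, the maps $g\alpha^2$ include translations of unbounded length, and $R(\phi^2)=\infty$. So $d\ge2$.

Put

$$I=\{(x,g)\in\mathbb R\times L:gx=x\}/L,\qquad\Phi(x,g)=(\alpha x,\phi(g)),$$

where $L$ acts by conjugation on the second coordinate. We claim that $R(\phi^n)=\#\operatorname{Fix}\Phi^n$.

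Each map $h\alpha^n$, $h\in L$, has a unique fixed point $x$, and the orbit of $x$ depends only on the $\phi^n$-conjugacy class of $h$. The classes giving this orbit correspond to the twisted classes of the endomorphism $g\mapsto h\phi^n(g)h^{-1}$ of the finite group $L_x$. Their number is the number of conjugacy classes of $L_x$ fixed by that endomorphism. This is also the number of fixed points of $\Phi^n$ over the orbit of $x$, which proves the claim.

The space $I$ has one component for each conjugacy class of torsion elements. Each component is a point, an interval or a circle. Only periodic components contribute. On a component of period $p$, the number of fixed points of $\Phi^{pj}$ is as follows.

- On a point it is $1$.
- On an interval it is $d^{pj}$. Indeed, the map has $d^{pj}$ full linear laps, each with one fixed point, and a junction of two laps is not fixed.
- On a circle it is $d^{pj}-\epsilon^j$, where $\epsilon d^p$ is the degree of $\Phi^p$ and $\epsilon=\pm1$.

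These give the three kinds of factors. ∎

**Example.** If $H$ is a torsion free hyperbolic group, then $L$ is trivial or infinite cyclic. The only possible Reidemeister zeta functions are $1/(1-z)$ and $(1\pm z)/(1-dz)$ with $d\ge2$.

## 3. The Reidemeister zeta function of a continuous map

Let $f$ be a self-map of a compact connected polyhedron $X$. A lift of $f$ to the universal cover induces an endomorphism $\phi$ of $\pi_1(X)$, and $R(f^n)=R(\phi^n)$ for all $n$ [FH, §2]. Corollary 2 and Theorem 4 therefore give the following.

**Theorem 7.** *Suppose that $\pi_1(X)$ embeds in a group hyperbolic relative to virtually polycyclic subgroups.*

*(a) If all $R(f^n)$ are finite, then $R_f(z)$ is rational.*

*(b) If $\pi_1(X)$ is not virtually polycyclic and $f$ is injective on $\pi_1(X)$, then $R(f)=\infty$.*

This covers every self-map of a closed negatively curved manifold, for which $R_f(z)$, when defined, is one of the functions in the example above.

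## 4. Concluding remarks

### 4.1 The hypothesis on the peripheral subgroups

Some hypothesis is needed in Theorem 3. For any finitely generated group $A$, the group $A*\mathbb Z$ is hyperbolic relative to $A$ and retracts onto it. By Lemma 1, every Reidemeister zeta function of $A$ is also one of $A*\mathbb Z$. The rationality problem for arbitrary peripheral subgroups thus contains the problem for all finitely generated groups.

For tame $\phi$, Theorem 3 combines with [D, Theorem 2.7] to show that some $\phi^k(H)$ is virtually nilpotent. Under the weaker assumption $R(\phi)<\infty$, the examples of [GW] show that "polycyclic" cannot be replaced by "nilpotent".

### 4.2 Open questions

**Question 1.** Let $G$ be hyperbolic relative to arbitrary finitely generated subgroups, and let $R(\phi)<\infty$. Must some $\phi^k(G)$ be virtually cyclic or conjugate into a peripheral subgroup?

**Question 2.** Is the Reidemeister zeta function of every tame endomorphism of a CAT(0) group rational?

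## References

[B] B. Bowditch, Relatively hyperbolic groups, *Internat. J. Algebra Comput.* 22 (2012).

[BFH] M. Bestvina, M. Feighn, M. Handel, Laminations, trees, and irreducible automorphisms of free groups, *Geom. Funct. Anal.* 7 (1997).

[Co] D. Cooper, Automorphisms of free groups have finitely generated fixed point sets, *J. Algebra* 111 (1987).

[CU] M. Clay, C. Uyanik, Simultaneous construction of hyperbolic isometries, *Pacific J. Math.* 294 (2018); arXiv:1609.05579.

[D] J. Deré, A note on the existence of the Reidemeister zeta function on groups, arXiv:2311.06853.

[DD] K. Dekimpe, G.-J. Dugardein, Nielsen zeta functions for maps on infra-nilmanifolds are rational, arXiv:1302.5512.

[DS] C. Druţu, M. Sapir, Groups acting on tree-graded spaces and splittings of relatively hyperbolic groups, *Adv. Math.* 217 (2008).

[F1] A. Fel'shtyn, The Reidemeister number of any automorphism of a Gromov hyperbolic group is infinite, *Zap. Nauchn. Sem. POMI* 279 (2001).

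[F2] A. Fel'shtyn, New directions in Nielsen–Reidemeister theory, arXiv:0712.2601.

[FH] A. Fel'shtyn, R. Hill, Trace formulas and dynamical zeta functions in the Nielsen theory, arXiv:chao-dyn/9509009.

[FIMSW] F. Fournier-Facio, H. Iveson, A. Martino, W. Sgobbi, P. Wong, Property $R_\infty$ for groups with infinitely many ends, arXiv:2504.12002.

[FL] A. Fel'shtyn, J. B. Lee, The Nielsen and the Reidemeister numbers of maps on infra-solvmanifolds of type (R), arXiv:1303.0784.

[G] V. Guirardel, Actions of finitely generated groups on $\mathbb R$-trees, *Ann. Inst. Fourier* 58 (2008); arXiv:math/0607295.

[GdH] É. Ghys, P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Birkhäuser, 1990.

[GH] D. Groves, M. Hull, Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families, *Trans. Amer. Math. Soc.* 372 (2019).

[GL1] V. Guirardel, G. Levitt, Trees of cylinders and canonical splittings, *Geom. Topol.* 15 (2011).

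[GL2] V. Guirardel, G. Levitt, JSJ decompositions of groups, *Astérisque* 395 (2017); arXiv:1602.05139.

[GT] R. Goldstein, E. Turner, Fixed subgroups of homomorphisms of free groups, *Bull. London Math. Soc.* 18 (1986).

[GW] D. Gonçalves, P. Wong, Twisted conjugacy classes in exponential growth groups, *Bull. London Math. Soc.* 35 (2003).

[L] P. Linnell, On accessibility of groups, *J. Pure Appl. Algebra* 30 (1983).

[LL] G. Levitt, M. Lustig, Most automorphisms of a hyperbolic group have very simple dynamics, *Ann. Sci. École Norm. Sup.* 33 (2000).

[O1] D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, *Mem. Amer. Math. Soc.* 179 (2006).

[O2] D. Osin, Acylindrically hyperbolic groups, *Trans. Amer. Math. Soc.* 368 (2016).

[OA] OpenAI, A torsion-free hyperbolic group that is not residually finite, preprint (2026), github.com/openai/math.

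[P] F. Paulin, Sur les automorphismes extérieurs des groupes hyperboliques, *Ann. Sci. École Norm. Sup.* 30 (1997).

[T] S. Tertooy, Taming Reidemeister zeta functions on virtually polycyclic groups, arXiv:2609.24935.
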